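\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\II}{\mathrm{II}}

\title{A short proof of the area minimizing property\\ of static potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galloway and Miao proved that, on an asymptotically flat $3$-manifold obeying the null energy condition, every noncompact component of the zero set of a static potential is strictly area minimizing. In this note we give a short proof of their theorem. Used as a test function in the stability inequality, the potential shows that a two-sided Plateau solution with boundary in the zero set is totally geodesic. A totally geodesic surface, in turn, is determined by a boundary curve lying on a strictly convex sphere. The proof uses neither the Fermat metric nor the behavior of the potential at infinity.
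\end{abstract}

\section{Introduction}

Let $(M,g)$ be a Riemannian $3$-manifold and let $-f^2dt^2+g$ be a static metric on $\mathbb R\times M$. If $\rho$ and $\gamma$ denote the energy density and the spatial stress tensor, the Einstein equations read
\begin{align}
\nabla^2 f &= f\left[\Ric-\gamma+\tfrac12(\tr\gamma-\rho)\,g\right], \label{ein1}\\
\Delta f &= \tfrac12(\rho+\tr\gamma)\,f. \label{ein2}
\end{align}
Following \cite{GM}, we call any smooth solution $f\not\equiv0$ of this system a \emph{static potential} for $(M,g,\gamma,\rho)$. It is allowed to change sign. The \emph{null energy condition} (NEC) is the requirement that $\rho+\gamma(X,X)\ge0$ for every unit vector $X$.

The main theorem of Galloway and Miao \cite[Theorem 4.1]{GM} states that, if $(M,g)$ is asymptotically flat and the NEC holds, then each noncompact component $\Sigma$ of $f^{-1}(0)$ is strictly area minimizing. They solve the Plateau problem for curves in $\Sigma$, and then prove a nonpenetration theorem to show that the solution cannot leave $\Sigma$. This second step uses the asymptotic expansion of $f$ from \cite{BC}, the completeness of the Fermat metric $f^{-2}g$, a monotonicity formula along a shortest Fermat geodesic, and a separate treatment of cut points. Huang, Martin and Miao \cite{HMM} rely on the same argument in their extension to potentials defined on an end.

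We keep the Plateau problem, and replace the second step by one integration by parts and a look at the curvature vector of the boundary curve. The integration by parts is known for closed surfaces in vacuum; see \cite{Miao} and \cite[Lemma 4]{HMM}. Our observation is that, for a surface whose boundary lies on a convex sphere, it already identifies the surface. Other related work is discussed in Remark \ref{rem-earlier}.

In Section 2 we collect some standard facts. In Section 3 we identify the stable minimal surfaces spanning large curves in $\Sigma$; cf.\ Theorem \ref{thm-stable}. In Section 4 we deduce the theorem of Galloway and Miao; cf.\ Theorem \ref{thm-main}. Section 5 is a supplement, not needed for the main result, in which we also give a brief proof of their nonpenetration theorem.

\section{Preliminaries}

Throughout, $(M,g)$ is a connected, complete, asymptotically flat $3$-manifold without boundary. Thus it has finitely many ends, each carrying coordinates in which $g_{ij}=\delta_{ij}+O_2(|x|^{-\tau})$ for some $\tau>0$. Let $\Omega_r$ be the compact region bounded by the spheres $\{|x|=r\}$ in all the ends. Since $\nabla^2|x|^2=2g+O(|x|^{-\tau})$, there is an $r_0$ such that
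\begin{equation}\label{eq-convex}
\nabla^2|x|^2\ge g\quad\text{for } |x|\ge r_0 .
\end{equation}
In particular, $\partial\Omega_r$ is strictly convex for $r>r_0$.

Let $f$ be a static potential. For every unit vector $X$, \eqref{ein1} and \eqref{ein2} give
\begin{equation}\label{eq-key}
\Delta f-\nabla^2f(X,X)+f\Ric(X,X)=\left[\rho+\gamma(X,X)\right]f .
\end{equation}
The following lemma is well known (cf.\ \cite{Corvino,GM}).

\begin{lma}\label{lma-zero}
The set $f^{-1}(0)$, if nonempty, is a properly embedded, totally geodesic surface.
\end{lma}

\begin{proof}
By \eqref{ein1}, along any geodesic $f$ solves a linear equation $f''=hf$. So a geodesic which starts at a zero $p$ of $f$, with velocity in $\ker df_p$, stays in $f^{-1}(0)$. If $df_p=0$, this gives $f\equiv0$ by the Hopf--Rinow theorem. Hence $0$ is a regular value, and the surface $f^{-1}(0)$ contains every geodesic tangent to it.
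\end{proof}

The only substantial result we quote is the classical solution of the Plateau problem. We use coefficients mod $2$ in order to allow nonorientable surfaces, and we write $|\cdot|$ for area.

\begin{prop}\label{prop-plateau}
Let $\Omega$ be a compact Riemannian $3$-manifold with strictly convex boundary. Let $C$ be a piecewise smooth $2$-chain mod $2$ in $\Omega$ whose boundary is a smooth, closed, embedded curve $\Gamma\subset\partial\Omega$, possibly disconnected. Among the rectifiable chains mod $2$ in $\Omega$ that have boundary $\Gamma$ and are homologous to $C$, there is one of least area. Every such minimizer is a smooth, compact, embedded minimal surface $S$ with $\partial S=S\cap\partial\Omega=\Gamma$.
\end{prop}

The chains in question are $C+\partial E$ with $E\subset\Omega$ of finite perimeter, so existence is the compactness theorem for such sets. Locally, a minimizer is an oriented minimizing current of multiplicity one. It avoids $\partial\Omega\setminus\Gamma$ by \cite[Theorem 1]{White}. It is smooth in the interior by \cite[\S37]{Simon}, and along $\Gamma$ by \cite{HS,Steinbruechel}. Smoothness along $\Gamma$ is only a convenience; see Remark \ref{rem-boundary}.

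\section{Static potentials and stable minimal surfaces}

In this section, $\Sigma$ is a noncompact, connected component of $f^{-1}(0)$, and $r>r_0$ is such that $\partial\Omega_r$ is transverse to $\Sigma$. Let $\pi:\Omega\to\Omega_r$ be a finite covering, to which we lift $g$, $\gamma$, $\rho$ and $f$. Put
\[
D=\pi^{-1}(\Sigma\cap\Omega_r),\qquad \Gamma=\partial D=D\cap\partial\Omega .
\]
The surface $D$ is compact and totally geodesic. Each of its components meets $\Gamma$, since otherwise it would project onto a compact open subset of $\Sigma$.

\begin{thm}\label{thm-stable}
Assume the NEC. Let $S\subset\Omega$ be a compact, embedded, two-sided, stable minimal surface with $\partial S=S\cap\partial\Omega=\Gamma$. Then $S$ contains $D$.
\end{thm}

\begin{proof}
Let $\nu$ be a unit normal of $S$ and $\II$ its second fundamental form. As $S$ is minimal, $\Delta_Sf=\Delta f-\nabla^2f(\nu,\nu)$, and \eqref{eq-key} becomes
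\begin{equation}\label{eq-jacobi}
\Delta_Sf+\Ric(\nu,\nu)f=\left[\rho+\gamma(\nu,\nu)\right]f .
\end{equation}
Since $f=0$ on $\partial S$, we may use $f$ in the stability inequality. Integrating by parts, we obtain
\begin{align*}
0&\le\int_S\Big(|\nabla_Sf|^2-\left[\Ric(\nu,\nu)+|\II|^2\right]f^2\Big)\\
&=-\int_S\left[\rho+\gamma(\nu,\nu)+|\II|^2\right]f^2 .
\end{align*}
By the NEC, $\II=0$ wherever $f\ne0$. By Lemma \ref{lma-zero}, $\II=0$ also on any open subset of $S$ where $f$ vanishes. By continuity, $S$ is totally geodesic.

Let $T$ be a unit tangent of $\Gamma$ and $k=\nabla_TT$ its curvature vector. Since $S$ and $D$ are totally geodesic, $k$ is tangent to both. Since $\partial\Omega$ is strictly convex, $k$ points strictly into $\Omega$. Hence along $\Gamma$ the two surfaces have the same tangent plane, spanned by $T$ and $k$, and the same inward conormal $k/|k|$.

A geodesic leaving $\Gamma$ in the direction $k$ therefore runs initially in both surfaces, and both tangent planes are parallel along it. So every component of $D\setminus\Gamma$ contains a point $p\in S$ with $T_pS=T_pD$. The set of such points is closed in $D\setminus\Gamma$. It is also open, because near $p$ both surfaces are the exponential image of $T_pD$. Hence $D\subset S$.
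\end{proof}

\begin{remark}\label{rem-earlier}
Least area surfaces with boundary on the zero set were studied by Ambrozio \cite[Propositions 14 and 15]{Ambrozio} in vacuum, and by Cruz, Lima and de Sousa \cite[Propositions 7 and 8]{CLS} for electrostatic systems. They flow the surface with normal speed $f$, as in \cite{Galloway}, and find that the leaves are totally geodesic. Rocha de Farias \cite{Farias} has recently used this flow to compare disks spanning a curve on a compact electrostatic horizon with disks in the horizon. Under the NEC alone, Borghini and Fogagnolo \cite[Proposition 5.1]{BF} use mean curvature flow to show that compact horizons are outward minimizing, given a suitable exhaustion. In Theorem \ref{thm-stable}, the position of $\Gamma$ on a convex surface makes a flow unnecessary.
\end{remark}

\section{The area minimizing property}

We say that $\Sigma$ is \emph{strictly area minimizing} if $|S_0|>|D_0|$ whenever $D_0\subset\Sigma$ is a compact domain with smooth boundary and $S_0\neq D_0$ is a compact surface in $M$ with $\partial S_0=\partial D_0$. Here $S_0$ may be any piecewise smooth immersed surface. It need not be connected, orientable, or homologous to $D_0$.

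\begin{thm}[Galloway--Miao]\label{thm-main}
Let $f$ be a static potential for $(M,g,\gamma,\rho)$, and assume the NEC. Then every noncompact, connected component $\Sigma$ of $f^{-1}(0)$ is strictly area minimizing in $(M,g)$.
\end{thm}

\begin{proof}
Suppose $\partial S_0=\partial D_0$ and $|S_0|\le|D_0|$. We show that $S_0=D_0$. By Sard's theorem, we can choose $r>r_0$ such that $\partial\Omega_r$ is transverse to $\Sigma$ and $S_0\cup D_0$ lies in the interior of $\Omega_r$. Replacing $D_0$ by $S_0$ in $\Sigma\cap\Omega_r$ gives a chain $C$ mod $2$ with
\[
\partial C=\Sigma\cap\partial\Omega_r,\qquad |C|\le|\Sigma\cap\Omega_r| .
\]

To obtain two-sided minimizers, we pass to the usual double cover. The mod $2$ intersection number with $C$ is a homomorphism $\pi_1(\Omega_r)\to\mathbb Z_2$. Let $\pi:\Omega\to\Omega_r$ be the two-sheeted covering with this monodromy (two copies of $\Omega_r$ if it is trivial). Let $\hat C$ be the full preimage of $C$, and define $D$ and $\Gamma$ as in Section 3. Then $\partial\hat C=\Gamma$ and $|\hat C|\le|D|$. By construction, every loop in $\Omega$ has even intersection number with $\hat C$.

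Let $S$ be any minimizer given by Proposition \ref{prop-plateau} for $\hat C$. Being homologous to $\hat C$, it also has even intersection number with every loop. A one-sided surface is crossed exactly once by some loop, so $S$ is two-sided. As a minimizer, $S$ is stable. Theorem \ref{thm-stable} gives $D\subset S$, and so
\[
|\hat C|\le|D|\le|S| .
\]
Thus $\hat C$ is itself a minimizer, and by what was just shown it contains $D$. It follows that $S_0$ contains $D_0$. Since $|S_0|\le|D_0|$, we conclude that $S_0=D_0$.
\end{proof}

\begin{remark}
We have not used the decay conditions on $\rho$ and $\gamma$ imposed in \cite{GM}. Asymptotic flatness served only to exhaust $M$ by compact domains with strictly convex boundary. The rigidity results \cite[Theorem 4.2, Corollaries 4.1 and 4.2]{GM} depend on the Fermat metric only through Theorem \ref{thm-main}, so they too can be obtained without it.
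\end{remark}

\begin{remark}\label{rem-boundary}
Interior regularity of the minimizer suffices. Suppose, in Theorem \ref{thm-stable}, that $S$ is only a two-sided stable minimal surface of finite area, embedded in the interior of $\Omega$, with $\overline S\setminus S=\Gamma$. For $\delta>0$, the function $\eta=\max\{|f|-\delta,0\}$ has compact support in $S$. Stability, \eqref{eq-jacobi} and the NEC give $\int_S|\II|^2\eta^2\le\delta\int_S\Ric(\nu,\nu)\,\eta$. Letting $\delta\to0$, we find as before that $S$ is totally geodesic.

Through a point $p\in S$ near $\Gamma$, take a geodesic tangent to both $S$ and the coordinate sphere through $p$. By \eqref{eq-convex} it reaches $\partial\Omega$ after a short time in each direction. It stays in $S$ until then, so both its endpoints lie on $\Gamma$. Along it $f''=hf$ with $h$ uniformly bounded, and a solution with two sufficiently close zeros vanishes identically. Hence the geodesic lies in $D$. Thus $S\subset D$ near $\Gamma$, and the open and closed argument gives $D\subset\overline S$.
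\end{remark}

\section{The nonpenetration theorem}

The proof above bypasses \cite[Theorem 3.1]{GM}. As that result is of independent interest, we add a short proof of it. We start from a shortest Fermat curve, as Galloway and Miao do, but then apply the second variation argument of Frankel \cite{Frankel} to the weighted length (cf.\ \cite{SY,FS} for computations of this kind). Cut points and the asymptotics of $f$ then play no role.

\begin{thm}[Galloway--Miao]
Let $f$ be a static potential, assume the NEC, and let $U$ be an unbounded component of $\{f\ne0\}$. If $S\subset M$ is compact, then $S\setminus\partial U$ cannot be a nonempty embedded minimal surface, without boundary, in $U$.
\end{thm}

\begin{proof}
Suppose it is. We may assume $f>0$ on $U$. Choose $r>r_0$ with $S$ in the interior of $\Omega_r$, and put $d=\dist(S,\partial\Omega_r)$ and $\Lambda=\max_{\Omega_r}|\nabla f|$. We minimize $L(\beta)=\int_\beta f^{-1}ds$ over curves in $U$ from $S$ to $\partial\Omega_r$. Such curves exist because $U$ is connected and unbounded, and we may stop them when they first reach $\partial\Omega_r$. Along any of them, $\max f\ge d/L$ and $\log f$ varies by at most $\Lambda L$, so $f\ge(d/L)e^{-\Lambda L}$. A minimizing sequence therefore stays in a compact subset of $U$, and a minimizer $\beta$ exists. It meets $S$ and $\partial\Omega_r$ orthogonally, at points $p$ and $q$, and its $g$-unit tangent $T$ satisfies $\nabla_TT=-f^{-1}(\nabla f)^\perp$.

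Let $e_1,e_2$ be an orthonormal frame of the normal bundle of $\beta$, parallel for the normal connection, so that $\nabla_Te_i=f^{-1}e_i(f)\,T$. Vary $\beta$ with velocity $e_i$, keeping its endpoints on $S$ and $\partial\Omega_r$. Let $a_i$ be the acceleration of the variation and $v$ the speed of the varied curves. With $K$ denoting sectional curvature, at the initial curve we have $v=1$ and
\begin{align*}
\dot v&=f^{-1}e_i(f), & \ddot v&=\langle\nabla_Ta_i,T\rangle-K(e_i,T),\\
\dot f&=e_i(f), & \ddot f&=a_i(f)+\nabla^2f(e_i,e_i).
\end{align*}
Since $\dot v=\dot f/f$, the second derivative of $v/f$ is $\ddot v/f-\ddot f/f^2$. The terms containing $a_i$ make up the first variation of $L$ in the direction $a_i$, so they integrate to a boundary term. Summing over $i$ and using \eqref{eq-key}, we get
\[
0\le\ddot L_1+\ddot L_2=-\int_\beta\frac{\rho+\gamma(T,T)}{f}\,ds+\left[\frac{\langle a_1+a_2,T\rangle}{f}\right]_p^q .
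\]
The integral is nonnegative by the NEC. The expression in brackets is zero at $p$ because $S$ is minimal, and negative at $q$ because $\partial\Omega_r$ is strictly convex. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ambrozio} L. Ambrozio, \emph{On static three-manifolds with positive scalar curvature}, J. Differential Geom. \textbf{107} (2017), 1--45.

\bibitem{BC} R. Beig and P. T. Chru\'sciel, \emph{Killing vectors in asymptotically flat space-times. I}, J. Math. Phys. \textbf{37} (1996), 1939--1961.

\bibitem{BF} S. Borghini and M. Fogagnolo, \emph{Comparison geometry for substatic manifolds and a weighted isoperimetric inequality}, arXiv:2307.14618.

\bibitem{Corvino} J. Corvino, \emph{Scalar curvature deformation and a gluing construction for the Einstein constraint equations}, Comm. Math. Phys. \textbf{214} (2000), 137--189.

\bibitem{CLS} T. Cruz, V. Lima and A. de Sousa, \emph{Min-max minimal surfaces, horizons and electrostatic systems}, J. Differential Geom. \textbf{128} (2024); arXiv:1912.08600.

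\bibitem{Frankel} T. Frankel, \emph{On the fundamental group of a compact minimal submanifold}, Ann. of Math. (2) \textbf{83} (1966), 68--73.

\bibitem{FS} Y. Fujitani and Y. Sakurai, \emph{Geometric analysis on weighted manifolds under lower $0$-weighted Ricci curvature bounds}, arXiv:2408.15744.

\bibitem{Galloway} G. J. Galloway, \emph{On the topology of black holes}, Comm. Math. Phys. \textbf{151} (1993), 53--66.

\bibitem{GM} G. J. Galloway and P. Miao, \emph{Variational and rigidity properties of static potentials}, Comm. Anal. Geom. \textbf{25} (2017), 163--183; arXiv:1412.1062.

\bibitem{HS} R. Hardt and L. Simon, \emph{Boundary regularity and embedded solutions for the oriented Plateau problem}, Ann. of Math. (2) \textbf{110} (1979), 439--486.

\bibitem{HMM} L.-H. Huang, D. Martin and P. Miao, \emph{Static potentials and area minimizing hypersurfaces}, Proc. Amer. Math. Soc. \textbf{146} (2018), 2647--2661; arXiv:1706.03734.

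\bibitem{Miao} P. Miao, \emph{A remark on boundary effects in static vacuum initial data sets}, Classical Quantum Gravity \textbf{22} (2005), L53--L59.

\bibitem{Farias} R. Rocha de Farias, \emph{Area-minimizing surfaces and the rigidity of three-dimensional electrostatic systems}, arXiv:2611.32478.

\bibitem{SY} Y. Shen and R. Ye, \emph{On stable minimal surfaces in manifolds of positive bi-Ricci curvatures}, Duke Math. J. \textbf{85} (1996), 109--116.

\bibitem{Simon} L. Simon, \emph{Lectures on geometric measure theory}, Proc. Centre Math. Anal. Austral. Nat. Univ., vol. 3, Canberra, 1983.

\bibitem{Steinbruechel} S. Steinbr\"uchel, \emph{Boundary regularity of minimal oriented hypersurfaces on a manifold}, ESAIM Control Optim. Calc. Var. \textbf{28} (2022); arXiv:2005.05180.

\bibitem{White} B. White, \emph{The maximum principle for minimal varieties of arbitrary codimension}, Comm. Anal. Geom. \textbf{18} (2010), 421--432; arXiv:0906.0189.

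\end{thebibliography}

\end{document}
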